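\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fh}{\mathfrak h_\xi}
\newcommand{\fk}{\mathfrak k_\xi}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[A short proof for K\"ahler--Ricci shrinkers]{A short proof of the Matsushima theorem, uniqueness, and K-polystability for K\"ahler--Ricci shrinkers}
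\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Matsushima, uniqueness and K-polystability theorems of Esparza and Zhang for noncompact K\"ahler--Ricci shrinkers. Uniqueness of the metric and K-polystability both follow from the equality case of one inequality. We prove it using Bergman kernels and a first-order perturbation of the shrinker, with no Monge--Amp\`ere theory for nonsmooth metrics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a shrinker $(X^n,\omega,J,f)$ we mean a connected, complete, noncompact shrinking gradient K\"ahler--Ricci soliton, with
\[
 \operatorname{Ric}(\omega)+\ddb f=\omega,\qquad \Delta_ff=-f,\qquad
 \Delta_f=\Delta_\omega-\tfrac12\nabla f .
\]
Its soliton field is $\xi=J\nabla f$. No curvature assumption is made.

\subsection{Main results}

\begin{theorem}[Matsushima theorem]\label{A}
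The Lie algebra $\fh$ of real holomorphic vector fields commuting with $\xi$ and its subalgebra $\fk$ of Killing fields satisfy $\fh=\fk\oplus J\fk$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{B}
For any two shrinkers $(\omega_i,f_i,\xi_i)$, $i=0,1$, on one complex manifold $X$, some $\Psi\in\operatorname{Aut}(X)$ satisfies $\Psi^*\omega_1=\omega_0$ and $\Psi_*\xi_0=\xi_1$.
\end{theorem}

\begin{theorem}[K-polystability]\label{C}
The polarized Fano fibration of a shrinker is K-polystable in the sense of \cite{SZ}.
\end{theorem}

These theorems are due to Esparza and Zhang \cite{EZ}. Conlon and Deruelle \cite{CD} independently obtained Theorem~\ref{A} and the uniqueness of $\xi$. The compact case goes back to \cite{BM,TZ1,TZ2,Berman,BWN}, and the noncompact case with curvature hypotheses to \cite{CDS,Esp,CE}. The paper \cite{EZ} also contains a uniform bound for the critical values of $f$. That result is independent of these three and is not treated here.

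The proofs in \cite{EZ} build on \cite{Esp,CE}. They use weighted Monge--Amp\`ere measures of nonsmooth metrics, weak geodesics, a global regularization theorem, and a noncompact version of the equality case of Berndtsson's theorem \cite{Bern}. They also need a comparison with an ambient metric, a conjugacy theorem for tori, and a limit of embeddings into a test configuration. We use none of these results. Like \cite{EZ}, we start from the structure theorem of Sun and Zhang \cite{SZ}, and we take the formal properties of test configurations from \cite{SZ,CE}. Our other main inputs are H\"ormander's estimate and the leading term of the Bergman kernel on compact sets.

The approach is as follows. We define the energy $E$ of a metric on $-K_X$ through volumes of unit balls of sections, so that it requires no regularity. Theorem~\ref{ding} states that $E(\psi,\phi)\le-\log\int e^{-\psi}$, where $\phi$ is the metric of the shrinker, and that equality forces $\psi$ to be a pull-back of $\phi$ up to a constant. To treat equality, we move $\phi$ by an automorphism until $e^{-\psi}$ is orthogonal to the kernel of $\Delta_f+1$. A compactly supported perturbation of $\phi$ then shows that the entropy of $e^{-\psi}$ relative to $e^{-\phi}$ is nonpositive, so $\psi=\phi$. Applied to a second shrinker, the theorem gives uniqueness for a fixed soliton field. Applied to the ray of a test configuration, it gives K-polystability.

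Several ideas are borrowed. The perturbation argument adapts Berman and Berndtsson's version \cite[Section~4]{BB} of the method of Bando and Mabuchi \cite{BM}. Volumes of unit balls were related to energy in \cite{BBo}, and the weighted quantization is that of \cite{BWN}. For Bergman geodesics and rays defined by filtrations see \cite{PS,RWN,Zh}. The use of a ray to prove polystability is due to Berman \cite{Berman}. The barrier $\gamma_{-at}^*\phi-bt$ comes from \cite{EZ}. Lemma~\ref{growth} reproves the growth estimate of \cite[Corollary~4.3]{LZ} in the form used in \cite{EZ}. Section~\ref{s:mats} begins with the classical Bochner argument \cite{TZ1,CDS} and a variant of the integrability argument of \cite[Proposition~2.4]{CD}. Proposition~\ref{commute} is a direct proof of the case of \cite[Proposition~5.17]{Esp} that is needed; the flat factor used there also appears in \cite{HO}.

\subsection{Organization}
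Section~\ref{s:growth} contains the growth estimate and Section~\ref{s:mats} proves Theorem~\ref{A}. Section~\ref{s:ding} proves the main inequality with its equality case. Theorems~\ref{B} and~\ref{C} are deduced in Sections~\ref{s:uniq} and~\ref{s:K}.

\section{Growth along the soliton flow}\label{s:growth}

\subsection{Set-up}
Put $X_0=\frac12\nabla f$, $\gamma_s=\exp(sX_0)$ and $\varrho=f+n+1$. The function $f$ is proper, and $\int e^{-cf}\omega^n<\infty$ for all $c>0$ \cite{CZ}. The scalar curvature is nonnegative \cite{Chen}, so
\begin{equation}\label{Xf}
 0\le X_0f=|\partial f|^2\le f+n .
\end{equation}
We use cutoffs $\chi_R=\chi(f/R)$, where $\chi\ge0$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. They satisfy $|d\chi_R|\le CR^{-1/2}$ and $|X_0\chi_R|+|\Delta_f\chi_R|\le C$.

A \emph{metric} $\psi$ is a Borel Hermitian metric on $-K_X$ in additive notation. Thus $e^{-\psi}$ is a measure, and $|\sigma|^2e^{-k\psi}$ is a function if $\sigma$ is a section of $-kK_X$. The metric $\phi$ of the shrinker is defined by
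\[
 e^{-\phi}=\mu:=V^{-1}e^{-f}\omega^n,\qquad V=\int_Xe^{-f}\omega^n .
\]
The soliton equations give
\begin{equation}\label{flow}
 \ddb\phi=\omega,\qquad \tfrac d{ds}\gamma_s^*\phi=f\circ\gamma_s .
\end{equation}
A holomorphic function, section or $(1,0)$-field is \emph{homogeneous of weight $w$} if $\cL_\xi$ multiplies it by $\ii w$. In that case $\gamma_s^*$ multiplies it by $e^{ws/2}$.

\begin{theorem}[{\cite[Theorem~3.1]{SZ}}]\label{SZ}
The flow of $\xi$ is dense in a compact torus $\T$. The manifold $X$ is a quasi-projective variety with an equivariant projective morphism onto the affine variety $Y=\operatorname{Spec}\mathcal O_{\rm alg}(X)$, and $-K_X$ is relatively ample. Nonconstant homogeneous regular functions have positive weight.
\end{theorem}

``Invariant'' will mean $\T$-invariant. Homogeneous generators of $\mathcal O_{\rm alg}(X)$, of weights $d_j>0$, give a proper map $\pi=(\pi_1,\dots,\pi_N):X\to\C^N$. Let $S_{k,w}$ be the space of holomorphic sections of $-kK_X$ of weight $w$.

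These sections are algebraic. Indeed, by relative GAGA and Cartan's Theorem~B, any holomorphic section is $\sum a_j(\pi)\sigma_j$, with $a_j$ entire and $\sigma_j$ in a fixed finite set of homogeneous algebraic sections. Its weight $w$ component involves only finitely many Taylor coefficients of the $a_j$. It follows that $\bigoplus_{w\le a}S_{k,w}$ is finite-dimensional for all $a$, that $S_{0,0}=\C$, and that $X=\Proj S$ for $S=\bigoplus_{k\ge0,\,w}S_{k,w}$.

\subsection{The growth estimate}
The function $q=\sum|\pi_j|^{2/d_j}$ is continuous, proper and plurisubharmonic (psh), and $q\circ\gamma_s=e^sq$. All zeros of $\xi$ lie in the compact set $\{q=0\}$. Fix $A>0$ larger than the maximum of $f$ on this set, and put $\Sigma=\{f=A\}$. Then $(y,s)\mapsto\gamma_sy$ is a diffeomorphism $\Sigma\times[0,\infty)\to\{f\ge A\}$, and $f(\gamma_sy)\to\infty$ uniformly in $y$. By \eqref{flow}, for every $p>0$,
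\begin{equation}\label{decay}
 \gamma_j^*\mu\le C_pe^{-pj}\mu\quad\text{on }D:=\bigcup_{0\le s\le1}\gamma_s\Sigma,\qquad j=0,1,2,\dots
\end{equation}

\begin{lemma}\label{growth}
We have $C^{-1}e^s\le\varrho(\gamma_sy)\le Ce^s$ for $y\in\Sigma$ and $s\ge0$. Equivalently, $\varrho$ is comparable to $1+q$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{Xf}. Choose $C$ with $q<Cf$ on $\Sigma$. Let $u=(q-Cf)_+$ on $\{f\ge A\}$ and $u=0$ elsewhere. Since $\Delta_\omega q\ge0$ and $X_0q=q$, we have $(\Delta_f+1)(q-Cf)\ge0$ as distributions. By Kato's inequality, $(\Delta_f+1)u\ge0$.

Test this against $\chi_R\cdot(f-A)$, which is nonnegative near the support of $u$. We have $|\Delta_f(\chi_R\cdot(f-A))|\le C'\varrho$, and $u\varrho\in L^1(\mu)$ by \eqref{decay}. Letting $R\to\infty$ gives
\[
 0\le\int u\,(\Delta_f+1)(f-A)\,d\mu=-A\int u\,d\mu .
\]
Hence $u=0$, that is, $q\le Cf$ on $\{f\ge A\}$.
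\end{proof}

Let $\cP$ be the class of invariant metrics $\psi$ such that, for some $a,b\ge0$,
\begin{equation}\label{P}
 \gamma_{-a}^*\phi-b\le\psi\le\gamma_a^*\phi+b .
\end{equation}
By \eqref{Xf} and \eqref{flow}, every $\psi\in\cP$ satisfies $|\psi-\phi|\le C\varrho$ and $\int\varrho\,e^{-\psi}<\infty$.

\begin{corollary}\label{same}
The metric $\phi_1$ of any shrinker with soliton field $\xi$ lies in $\cP$, and it defines the same class $\cP$.
\end{corollary}

\begin{proof}
Lemma~\ref{growth} holds for both shrinkers with the same $q$. So, for large $a$, we have $f\circ\gamma_{-a}\le f_1\le f\circ\gamma_a$ outside a compact set. There $\gamma_a^*\phi-\phi_1$ and $\phi_1-\gamma_{-a}^*\phi$ are nondecreasing along the flow, so they are bounded below on $X$. Finally, \eqref{P} defines an equivalence relation between metrics.
\end{proof}

\section{Noncompact Matsushima theorem}\label{s:mats}

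\subsection{Potentials of holomorphic vector fields}
The weighted $\bar\partial$-Laplacian on functions is
$\square=-\dv_\mu\nabla^{1,0}=-\Delta_f+\frac{\ii}2\xi$.

\begin{lemma}\label{bochner}
If $u\in L^2(\mu)$ and $\square u=\lambda u$ with $\lambda\le1$, then $Z=\nabla^{1,0}u$ is holomorphic. If $\lambda<1$, then $Z=0$.
\end{lemma}

\begin{proof}
Testing the equation against $\chi_R^2\bar u$ gives $Z\in L^2(\mu)$. The soliton equation gives the Bochner identity
$\bar\partial_\mu^*\bar\partial Z=\nabla^{1,0}(\square u-u)=(\lambda-1)Z$.
Pairing with $\chi_R^2Z$ yields
\[
 \int\chi_R^2\bigl(\tfrac12|\bar\partial Z|^2+(1-\lambda)|Z|^2\bigr)d\mu\le C\int|d\chi_R|^2|Z|^2d\mu\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{potential}
Let $Z$ be a holomorphic $(1,0)$-field of weight $w$, and put $\theta=-\dv_\mu Z$. Then
\[
 Z=\nabla^{1,0}\theta,\qquad\theta\in L^2(\mu),\qquad\square\theta=\theta,\qquad\square\bar\theta=(1+w)\bar\theta .
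\]
\end{lemma}

\begin{proof}
In coordinates $\theta=Z\phi-\partial_iZ^i$. Hence $Z=\nabla^{1,0}\theta$ and $\square\theta=\theta$. The last identity follows from $\xi\theta=\ii w\theta$.

Put $U_j=\gamma_j^*\phi-\phi$. Pulling back the definition of $\theta$ gives $\theta\circ\gamma_j=e^{wj/2}(\theta+ZU_j)$. We have $\Delta_\omega U_j\ge-n$, and $|U_j|\le Ce^j$ near $D$. Caccioppoli's inequality for the nonnegative function $U_j+Ce^j$ gives $\|dU_j\|_{L^2(D)}\le C'e^j$. By \eqref{decay}, $\sum_j\int_{\gamma_jD}|\theta|^2d\mu<\infty$.
\end{proof}

Let $\cE$ be the space of real invariant solutions $\theta\in L^2(\mu)$ of $\Delta_f\theta=-\theta$. Testing this equation against $\chi_R$ shows that $\int\theta\,d\mu=0$.

\begin{proof}[Proof of Theorem~\ref{A}]
If $\theta\in\cE$, then $J\nabla\theta$ is Hamiltonian, and it is holomorphic by Lemma~\ref{bochner}. So $J\nabla\cE\subset\fk$. Given a field in $\fh$, apply Lemma~\ref{potential} with $w=0$ to its $(1,0)$-part. The real and imaginary parts $a,b$ of the potential lie in $\cE$, and the field equals $\nabla a+J\nabla b$.

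Fields in $\fk$ preserve $f=|\partial f|^2-\Delta_\omega f$, and hence $\mu$. Since $\dv_\mu\nabla a=-2a$, we have $\nabla a\in\fk$ only if $a=0$. Thus $\fk=J\nabla\cE$ and $\fh=\fk\oplus J\fk$.
\end{proof}

\subsection{The orbit of the shrinker}
A field in $\fh$ commutes with $\gamma_s$. Its flow exists for a uniform time on $\{f\le A\}$, hence on all of $X$, so it is complete. Let $G$ and $K$ be the groups generated by the flows of $\fh$ and $\fk$. The group $K$ is compact, being the identity component of a closed group of isometries that preserves $\{f\le A\}$. By Palais's integration theorem and the polar decomposition of a complexified compact group, $G=K\exp(J\fk)$.

For $\theta\in\cE$, let $g^\theta_t$ be the flow of $\frac12\nabla\theta$. Then
\begin{equation}\label{orbit}
 \cM:=\{g^*\phi:g\in G\}=\{(g_1^\theta)^*\phi:\theta\in\cE\},\qquad
 \tfrac d{dt}(g_t^\theta)^*\phi=\theta\circ g_t^\theta .
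\end{equation}
Every element of $\cM$ is the metric of a shrinker with soliton field $\xi$, and may serve as the base point $\phi$. Integrating $X_0(g^*\phi-\phi)=f\circ g-f$ along the flow and using Lemma~\ref{growth}, we get $|g^*\phi-\phi|\le C\varrho$, locally uniformly in $g$. Since $(g_t^\theta)^*\phi$ is convex in $t$, also $|\theta|\le C\varrho$.

\begin{lemma}\label{center}
Let $\nu$ be a measure with positive density and $\int\varrho\,d\nu<\infty$. Then $H(\phi')=\int(\phi'-\phi)\,d\nu$ has a unique minimizer in $\cM$. If this minimizer is taken as the base point, then $\int\theta\,d\nu=0$ for all $\theta\in\cE$.
\end{lemma}

\begin{proof}
Fix $\theta\ne0$ and write $g_t=g_t^\theta$. The derivative of $H(g_t^*\phi)$ is $\int\theta\circ g_t\,d\nu$. It increases strictly to $\int\theta_\infty\,d\nu$, where $\theta_\infty=\sup_t\theta\circ g_t$. The closed set $W=\{\theta_\infty\le0\}$ is preserved by $g_t$, so
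\[
 \mu(W)=\mu(g_1W)=\int_W\exp\Bigl(-\int_0^1\theta\circ g_t\,dt\Bigr)d\mu .
\]
The integrand is at least $1$, so $\theta=0$ almost everywhere on $W$. Therefore $W\ne X$, $\theta_\infty\ge0$ almost everywhere, and $\int\theta_\infty\,d\nu>0$.

Thus the continuous function $\theta\mapsto H((g_1^\theta)^*\phi)$ is convex and tends to $+\infty$ on every ray from the origin of $\cE$. By compactness of the unit sphere, it attains its minimum. Take a minimizer as the base point; this changes $H$ by a constant. The derivatives at $t=0$ then vanish, and strict convexity along rays gives uniqueness.
\end{proof}

\begin{corollary}\label{torus}
A compact torus $T$ of biholomorphisms preserving $\xi$ fixes some element of $\cM$.
\end{corollary}

\begin{proof}
We have $T\subset G$. If $\nu$ is $T$-invariant, each element of $T$ changes $H$ by a constant, so it fixes the minimizer.
\end{proof}

\section{The Ding inequality and its equality case}\label{s:ding}

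\subsection{Convexity}
Put $L(\psi)=-\log\int_Xe^{-\psi}$, so that $L(\phi)=0$. A \emph{subgeodesic} is a continuous family $\Psi_t$ of invariant metrics, for $t$ in a closed interval, such that $(t+\ii t',x)\mapsto\Psi_t(x)$ is psh over the interior. It is convex in $t$. The maximum of two subgeodesics is a subgeodesic. So, by Lindel\"of's theorem, the supremum of any family of subgeodesics is the limit of an increasing sequence of subgeodesics.

The next lemma is the inequality part of Berndtsson's theorem \cite{Bern}.

\begin{lemma}\label{prekopa}
Let $\Phi$ be the supremum of a family of subgeodesics, one of which satisfies $L(\Psi_t)>-\infty$ for all $t$. Then $L(\Phi_t)$ is convex in $t$.
\end{lemma}

\begin{proof}
By monotone convergence it suffices to treat one subgeodesic $\Psi$, with $X$ replaced by $\Omega=\{|\pi|<c\}$. First replace $\Psi$ by $(1-\delta)\Psi+\delta(\phi+t^2)$. Then apply Richberg's approximation theorem, and average over $\T$ and over $t'\in\mathbb R/\mathbb Z$. This reduces us to a smooth, strictly psh $\Psi$.

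Let $\nu_t$ be the probability measure on $\Omega$ proportional to $e^{-\Psi_t}$, and take norms with respect to $\ddb\Psi_t$. The K\"ahler manifold $\Omega$ is weakly pseudoconvex, and functions are $(n,0)$-forms with values in $-K_X$. By H\"ormander's estimate \cite[Chapter~VIII, \S6]{Dem}, the $L^2(\nu_t)$-minimal solution of $\bar\partial u=\bar\partial\dot\Psi_t$ satisfies $\int|u|^2d\nu_t\le\int|\bar\partial\dot\Psi_t|^2d\nu_t$.

This solution is invariant, so $\dot\Psi_t-u$ is an invariant holomorphic function. Such a function extends to $X$ along $\gamma_s$, and is therefore constant. Hence
\[
 \frac{d^2}{dt^2}\Bigl(-\log\int_\Omega e^{-\Psi_t}\Bigr)=\int\ddot\Psi_t\,d\nu_t-\operatorname{Var}_{\nu_t}(\dot\Psi_t)
 \ge\int\bigl(\ddot\Psi_t-|\bar\partial\dot\Psi_t|^2\bigr)d\nu_t\ge0 .\qedhere
\]
\end{proof}

\subsection{Bergman kernels}
Call $\phi'=\phi+v$ \emph{admissible} if $v\in C_c^\infty(X)$ is real and invariant, $|v|,|X_0v|\le1$, and $\omega'=\ddb\phi'>0$. For such a metric put
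\[
 h=f+X_0v,\qquad\MA(\phi')=V^{-1}e^{-h}\omega'^n,\qquad\|\sigma\|^2=\int_X|\sigma|^2e^{-(k+1)\phi'} .
\]
For $\psi\in\cP$ and $k\ge1$, let
\[
 B_{k,w}(\psi)=\{\sigma\in S_{k,w}:|\sigma|^2\le e^{k\psi}\text{ on }X\}.
\]
Along $X_0$, the logarithmic derivative of $|\sigma|^2e^{-k\phi'}$ is $w-kh$. So for $0\neq\sigma\in S_{k,w}$ this function tends to zero at infinity, and it attains its maximum at a point where $h=w/k$. In particular $\|\sigma\|<\infty$ and $w\ge k\min h$. By \eqref{P}, $B_{k,w}(\psi)$ is a circled convex body in $S_{k,w}$.

For each $k$, choose orthonormal bases of all the spaces $S_{k,w}$. List their elements as $\sigma_i$, with weights $w_i$, and put $\beta_i=|\sigma_i|^2e^{-(k+1)\phi'}$. The $\beta_i$ are probability measures. By Fourier expansion under $\T$, the $\sigma_i$ form an orthonormal basis of the space of all $L^2$ holomorphic sections. Tian's theorem, in the form valid on complete K\"ahler manifolds, states that
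\begin{equation}\label{tian}
 k^{-n}\sum_i\beta_i\longrightarrow\frac{\omega'^n}{(2\pi)^nn!}\quad\text{uniformly on compact sets}.
\end{equation}
This is \cite[Theorem~6.1.1]{MM} for $K_X\otimes(-K_X)^{k+1}$. Its hypotheses hold because the curvature of $\phi'$ is the complete K\"ahler form $\omega'$ and we twist by $K_X$.

Put $c_0=(2\pi)^nn!/V$ and $e_\Lambda(x)=(e^{-x}-e^{-\Lambda})_+$.

\begin{lemma}\label{bergman}
Fix an admissible $\phi'$ and $\Lambda>0$.
\begin{enumerate}
\item There are $O(k^n)$ indices $i$ with $w_i\le\Lambda k$. For $\sigma\in S_{k,w}$ with $w\le\Lambda k$, we have $|\sigma|^2\le Ck^n\|\sigma\|^2e^{k\phi'}$.
\item For every Borel function $F$ with $|F|\le C\varrho$,
\[
 \frac{c_0}{k^n}\sum_ie_\Lambda(w_i/k)\int F\,d\beta_i\longrightarrow\frac1V\int F\,e_\Lambda(h)\,\omega'^n .
\]
\item For each $\ell\ge1$, $\phi'=\sup\frac1k\log|\sigma|^2$, the supremum being over all positive multiples $k$ of $\ell$, all $w$, and all $\sigma\in B_{k,w}(\phi')$.
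\end{enumerate}
\end{lemma}

\begin{proof}
The pointwise bound follows from \eqref{tian} on the compact set $\{h\le\Lambda\}$, where the maximum is attained.

Put $m_i=w_i/(k+1)$, so that $\cL_{X_0}\beta_i=(k+1)(m_i-h)\beta_i$. Integrating $\cL_{X_0}(\chi_R\cdot(h-m_i)\beta_i)$ and letting $R\to\infty$, we obtain from \eqref{Xf}
\[
 (k+1)\int(h-m_i)^2d\beta_i=\int X_0h\,d\beta_i\le m_i+C+\|h-m_i\|_{L^2(\beta_i)} .
\]
Hence
\begin{equation}\label{var}
 \|h-w_i/k\|_{L^2(\beta_i)}\le C_\Lambda k^{-1/2}\qquad\text{if }w_i\le\Lambda k .
\end{equation}
For large $k$, each of these $\beta_i$ has at least half its mass in $\{h\le\Lambda+1\}$. Now \eqref{tian} bounds their number, which proves (1).

Let $Q$ be compact and $\Lambda'\ge1+\max_Q(\gamma_1^*\phi'-\phi')$. If $w_i>\Lambda'k$, then on $Q$ we have $|\sigma_i|^2e^{-k\phi'}\le e^{-k}(|\sigma_i|^2e^{-k\phi'})\circ\gamma_1$. So \eqref{tian} remains true on $Q$ when the sum is restricted to $w_i\le\Lambda'k$.

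For (2), take $Q=\{h\le\Lambda\}$ and $\Lambda'\ge\Lambda$, and sum over $w_i\le\Lambda'k$. By \eqref{var} for $\Lambda'$ and Cauchy--Schwarz, replacing $e_\Lambda(w_i/k)$ by $e_\Lambda(h)$ changes each of the $O(k^n)$ terms by $O(k^{-1/2})$. Then apply \eqref{tian}.

For (3), take $Q=\{x\}$. For large $k$, some $\sigma_i$ with $w_i\le\Lambda'k$ satisfies $|\sigma_i|^2e^{-k\phi'}(x)\ge c>0$. By (1), $(Ck^n)^{-1/2}\sigma_i\in B_{k,w_i}(\phi')$. Let $k\to\infty$.
\end{proof}

\subsection{The energy}
For $\psi,\psi'\in\cP$, define
\[
 E(\psi,\psi')=\limsup_{\Lambda\to\infty}\ \limsup_{k\to\infty}\ \frac{c_0}{k^{n+1}}\sum_we_\Lambda(w/k)\log\frac{\vol B_{k,w}(\psi)}{\vol B_{k,w}(\psi')} .
\]
Subadditivity of $\limsup$ gives
\begin{equation}\label{tri}
 E(\psi,\psi'')\le E(\psi,\psi')+E(\psi',\psi'')
\end{equation}
when neither term on the right is $+\infty$. In all our applications this is guaranteed by the next proposition.

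\begin{proposition}\label{velocity}
For each $\psi\in\cP$ there is a constant $C$ with the following property. For every admissible $\phi'$ there is a Borel function $u$ with $|u|\le C\varrho$ and $u\le\psi-\phi'$ such that
\begin{align}
 \int u\,e^{-\phi'}&\le e^{-L(\phi')}\bigl(L(\psi)-L(\phi')\bigr),\label{uL}\\
 \int u\,\MA(\phi')&\ge E(\psi,\phi').\label{uE}
\end{align}
\end{proposition}

\begin{proof}
Let $\Phi$ be the supremum of all subgeodesics on $[0,1]$ with $\Psi_0\le\phi'$ and $\Psi_1\le\psi$. With $a,b$ as in \eqref{P}, one of them is $\underline\Psi_t=\gamma_{-at}^*\phi'-(b+1)t$. Thus $\Phi_0=\phi'$, and convexity in $t$ gives
\[
 -(ah+b+1)\le\frac{\Phi_t-\phi'}t\le\psi-\phi' .
\]
The quotient decreases as $t\downarrow0$; let $u$ be its limit. This function satisfies both pointwise bounds. By Lemma~\ref{prekopa},
\[
 L(\phi'+tu)\le L(\Phi_t)\le(1-t)L(\phi')+tL(\psi).
\]
Since $e^{\varrho/2}\in L^1(\mu)$, we may differentiate at $t=0$. This gives \eqref{uL}.

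For \eqref{uE}, fix $\Lambda$ and consider $w\le\Lambda k$. The John ellipsoid of $B_{k,w}(\psi)$ is circled, hence Hermitian. Choose the $\sigma_i$ along its axes, and call the semiaxes $e^{\lambda_i/2}$. Then $e^{\lambda_i}|\sigma_i|^2\le e^{k\psi}$. By John's theorem, dilating the ellipsoid by $(2\dim S_{k,w})^{1/2}$ covers $B_{k,w}(\psi)$. By Lemma~\ref{bergman}(1), $B_{k,w}(\phi')$ contains the $L^2$-ball of radius $(Ck^n)^{-1/2}$. Therefore
\begin{equation}\label{john}
 \log\frac{\vol B_{k,w}(\psi)}{\vol B_{k,w}(\phi')}\le\sum_{i:\,w_i=w}\bigl(\lambda_i+O(\log k)\bigr).
\end{equation}

The maximum of $\underline\Psi_t$ and $\frac1k\bigl(\log|\sigma_i|^2+t\lambda_i-\log(Ck^n)\bigr)$ is one of the subgeodesics defining $\Phi$. So
\[
 \Phi_t-\phi'\ge\frac{t\lambda_i}k+\frac1k\log\bigl(|\sigma_i|^2e^{-k\phi'}\bigr)-O\Bigl(\frac{\log k}k\Bigr).
\]
Jensen's inequality gives $\int\log(|\sigma_i|^2e^{-k\phi'})\,d\beta_i\ge L(\phi')$. Hence
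\[
 \frac{t\lambda_i}k\le\int(\Phi_t-\phi')\,d\beta_i+O\Bigl(\frac{\log k}k\Bigr).
\]
Multiply by $c_0k^{-n}e_\Lambda(w_i/k)$ and sum over $i$. Using \eqref{john} and Lemma~\ref{bergman}(2), let $k\to\infty$ and then $\Lambda\to\infty$. The result is $tE(\psi,\phi')\le\int(\Phi_t-\phi')\MA(\phi')$. Divide by $t$ and let $t\downarrow0$.
\end{proof}

\subsection{The equality case}

\begin{theorem}\label{ding}
Every $\psi\in\cP$ satisfies $E(\psi,\phi)\le L(\psi)$. If $L(\psi)\le0\le E(\psi,\phi)$, then $\psi$ agrees almost everywhere with an element of $\cM$.
\end{theorem}

\begin{proof}
Since $\MA(\phi)=e^{-\phi}$, the inequality follows from Proposition~\ref{velocity} with $\phi'=\phi$. Suppose now that $L(\psi)\le0\le E(\psi,\phi)$. Then $L(\psi)=0$, so $\nu=e^{-\psi}$ is a probability measure.

\emph{Step 1: centering.} Let $\tilde\phi\in\cM$ be the minimizer of Lemma~\ref{center}. Since $E(\tilde\phi,\phi)\le L(\tilde\phi)=0$, \eqref{tri} gives $E(\psi,\tilde\phi)\ge0$. We may therefore replace $\phi$ by $\tilde\phi$ and assume that $\int\theta\,d\nu=0$ for all $\theta\in\cE$.

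We claim that for every $\delta>0$ there is a real invariant $v\in C_c^\infty(X)$ with
\begin{equation}\label{dense}
 \int_X\varrho\,\bigl|(\Delta_fv+v)\mu-\nu\bigr|\le\delta .
\end{equation}
Otherwise the Hahn--Banach theorem in $L^1(\varrho\mu)$ gives a real function $\theta$ with $|\theta|\le C\varrho$ and $\int\theta\,d\nu\ne0$, such that $\int\theta(\Delta_fv+v)\,d\mu=0$ for all such $v$. After averaging over $\T$, the function $\theta$ is an invariant weak solution of $\Delta_f\theta=-\theta$. So $\theta\in\cE$, a contradiction.

\emph{Step 2: perturbation.} Fix $\delta$ and $v$. For small $\epsilon>0$, the metric $\phi_\epsilon=\phi+\epsilon v$ is admissible. Let $u_\epsilon$ be given by Proposition~\ref{velocity}, and put $L_\epsilon=L(\phi_\epsilon)=O(\epsilon)$. Since $E(\phi_\epsilon,\phi)\le L_\epsilon$, \eqref{tri} gives $E(\psi,\phi_\epsilon)\ge-L_\epsilon$. Subtracting \eqref{uL} from \eqref{uE}, we find
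\[
 \int u_\epsilon\bigl(\MA(\phi_\epsilon)-e^{-\phi_\epsilon}\bigr)\ge-L_\epsilon(1-e^{-L_\epsilon})=O(\epsilon^2).
\]
On the other hand,
\[
 \MA(\phi_\epsilon)-e^{-\phi_\epsilon}=\bigl(\epsilon(\Delta_fv+v)+O(\epsilon^2)\bigr)\mu ,
\]
and this measure vanishes outside the support of $v$. Recall that $|u_\epsilon|\le C\varrho$ with $C$ independent of $v$ and $\epsilon$. By \eqref{dense},
\[
 \int(\psi-\phi_\epsilon)\,d\nu\ge\int u_\epsilon\,d\nu\ge-C\delta-O(\epsilon).
\]
Letting $\epsilon\to0$ and then $\delta\to0$ gives $\int(\psi-\phi)\,d\nu\ge0$. But $\int e^{\psi-\phi}d\nu=1$. By the equality case of Jensen's inequality, $\psi=\phi$ almost everywhere.
\end{proof}

\section{Uniqueness of K\"ahler--Ricci shrinkers}\label{s:uniq}

Let $\phi_0,\phi_1$ be the metrics of two shrinkers on $X$. An index $i\in\{0,1\}$ will mark the objects attached to each of them.

\subsection{A fixed soliton field}

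\begin{proposition}\label{fixed}
If $\xi_0=\xi_1$, then $\phi_1=g^*\phi_0$ for some $g\in G$.
\end{proposition}

\begin{proof}
By Corollary~\ref{same}, both shrinkers define the same class $\cP$. Up to positive factors, $E(\phi_1,\phi_0)$ and $E(\phi_0,\phi_1)$ are upper limits of opposite quantities. So one of them is nonnegative. Since $L(\phi_i)=0$, Theorem~\ref{ding} applies.
\end{proof}

\subsection{The soliton field}
We first use a form of the volume minimization principle of \cite{TZ2,CDS}.

\begin{proposition}\label{equal}
If $[\xi_0,\xi_1]=0$, then $\xi_0=\xi_1$.
\end{proposition}

\begin{proof}
By Corollary~\ref{torus}, we may assume that both $\phi_i$ are invariant under the torus $T=\T_0\T_1$. Put $\phi_t=(1-t)\phi_0+t\phi_1$ and $\omega_t=\ddb\phi_t$. Define the moment map $m_t$ of $\omega_t$ by
\[
 \langle m_t,\zeta\rangle=\tfrac d{ds}\big|_{s=0}\exp(-\tfrac s2J\zeta)^*\phi_t,\qquad\zeta\in\operatorname{Lie}T .
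\]
For $i=0,1$ we have $\langle m_i,\xi_i\rangle=f_i$, and the components of $m_i$ lie in $\cE_i$ by \eqref{orbit}. Hence
\begin{equation}\label{bary}
 \int m_i\,e^{-\langle m_i,\xi_i\rangle}\omega_i^n=0 .
\end{equation}

The function $\langle m_1,\xi_0\rangle$ is nondecreasing along the flow of $-J\xi_0$. Every backward orbit of this flow enters a fixed compact set, so the function is bounded below. The same holds for $\langle m_0,\xi_1\rangle$. Thus $\langle m_t,\xi_0+\xi_1\rangle\ge\min(f_0,f_1)-C$, and $m_t$ is proper uniformly in $t$.

Moser's field $Z_t=-\frac12\nabla^{\omega_t}(\phi_1-\phi_0)$ satisfies $\partial_t\omega_t+\cL_{Z_t}\omega_t=0$ and $\partial_tm_t+Z_tm_t=0$. Its trajectories therefore stay in compact sets, and its time-one map is a diffeomorphism carrying $(\omega_0,m_0)$ to $(\omega_1,m_1)$. So \eqref{bary} gives
\[
 \int\langle m_0,\xi_1-\xi_0\rangle\bigl(e^{-\langle m_0,\xi_0\rangle}-e^{-\langle m_0,\xi_1\rangle}\bigr)\omega_0^n=0 .
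\]
The integrand is nonnegative. Hence $\langle m_0,\xi_1-\xi_0\rangle\equiv0$, and $\xi_0=\xi_1$.
\end{proof}

\begin{proposition}\label{commute}
After pulling back one shrinker by a biholomorphism, $[\xi_0,\xi_1]=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing negative weights.} Let $Z\ne0$ be a holomorphic field of $\xi_0$-weight $w<0$. By Lemmas~\ref{bochner} and~\ref{potential}, $Z=\nabla^{1,0}\bar z$ with $z$ holomorphic, and $w=-1$. Since $Z$ is holomorphic and $\partial\bar\partial\bar z=0$, the field $Z$ is parallel.

Choose an orthonormal basis $Z_j=\nabla^{1,0}\bar z_j$, $1\le j\le m$, of the space of such fields (possibly $m=0$). The $Z_j$ are complete and commute, and $Z_jz_l=\delta_{jl}$. Hence $X=X'\times\C^m$, with $Z_j=\partial/\partial z_j$.

Let $x_0=(x',0)$ be a zero of $\xi_0$. Every nonconstant homogeneous function has positive weight and vanishes at $x_0$. For all holomorphic fields $Z$ and holomorphic functions $u$, we have
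\begin{equation}\label{tangent}
 Zu=\sum_j(Zz_j)\,Z_ju\qquad\text{at }x_0 .
\end{equation}
By Fourier expansion it suffices to check this for homogeneous $Z$ and $u$. Both sides vanish at $x_0$ if $Z$ has nonnegative weight, and they agree if $Z=Z_j$.

By translation, \eqref{tangent} holds on all of $\{x'\}\times\C^m$. So the ideal $I$ of holomorphic functions vanishing on this set is stable under every holomorphic field. By Taylor expansion, all functions in $I$ vanish along the orbit of $x_0$ under $J\xi_1$. The closure of this orbit contains a zero $x_1=(x'',p)$ of $\xi_1$.

For any holomorphic $u$, the function $(y,z)\mapsto u(y,p)-u(x',p)$ lies in $I$. Hence $u(x_1)=u(x',p)$. After translating the first shrinker by $p$, we may thus assume that no holomorphic function separates $x_0$ from $x_1$.

The coefficient of $Z_j$ in the negative-weight part of $\xi_1^{1,0}$ is now $(\xi_1z_j)(x_0)=(\xi_1z_j)(x_1)=0$. So $\xi_1^{1,0}$ has no component of negative $\xi_0$-weight. Our assumption is symmetric, so $\xi_0^{1,0}$ has no component of negative $\xi_1$-weight.

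\emph{Step 2: a common graded ring.} Fix $k\ge0$. Let $p_i^a$ be the Fourier projection of the space of holomorphic sections of $-kK_X$ onto $S^i_{k,a}$. Let $F_i^a$ and $F_i^{>a}$ be the common kernels of the $p_i^{a'}$ with $a'<a$ and with $a'\le a$, respectively. These are closed subspaces of finite codimension, and they define multiplicative filtrations.

By Step 1, $\cL_{\xi_1}$ preserves $F_0^a$. The class of $\exp(t\xi_1)^*\sigma$ modulo $F_0^a$ therefore solves a linear ordinary differential equation. It follows that $\T_1$, and hence each $p_1^b$, preserves $F_0^a$. The same holds for $F_0^{>a}$. Put
\[
 Q_k^{a,b}=\frac{F_0^a\cap F_1^b}{F_0^{>a}\cap F_1^b+F_0^a\cap F_1^{>b}} .
\]
The projection $p_1^b$ identifies $Q_k^{a,b}$ with $(F_0^a\cap S^1_{k,b})/(F_0^{>a}\cap S^1_{k,b})$. This is the $\xi_1$-weight $b$ part of the $\T_1$-module $F_0^a/F_0^{>a}=S^0_{k,a}$. So the maps $p_0^ap_1^b$ define a linear isomorphism $Q=\bigoplus Q_k^{a,b}\to S^0$ preserving $k$ and $a$. It is multiplicative, because lowest-weight terms multiply. By symmetry there is a ring isomorphism $Q\to S^1$ preserving $k$ and $b$.

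We obtain a biholomorphism $X=\Proj S^0\cong\Proj Q\cong\Proj S^1=X$. On $\Proj Q$, the fields $\xi_0$ and $\xi_1$ are induced by the gradings $a$ and $b$, so they commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Propositions~\ref{commute}, \ref{equal} and~\ref{fixed}, in that order.
\end{proof}

\section{K-polystability}\label{s:K}

\subsection{Test configurations}
Let $T\supset\T$ be a compact torus acting on the fibration. By Corollary~\ref{torus} we may assume that $\phi$ is $T$-invariant. Let $\tau:\cX\to\C$ be a $T$-equivariant special test configuration with generator $\eta$, where $\tau$ has $\eta$-weight one \cite[Definition~5.2]{SZ}. We need the following facts; see \cite[Sections~2.1 and~3.1]{CE}.

The variety $\cX$ is normal, and it is equivariantly isomorphic to $X\times\C^*$ over $\C^*$. The central fiber $\cX_0$ is reduced and irreducible. For a suitable $\ell$, the algebra $\cS=\bigoplus_{\ell\mid k}H^0(\cX,-kK_{\cX/\C})$ is finitely generated, and $\cX=\Proj\cS$. From now on $k$ is a multiple of $\ell$, and $S$ denotes the corresponding subring.

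For $0\ne\sigma\in S_{k,w}$, let $\hat\sigma$ be its $\C^*$-invariant extension to $X\times\C^*$, and put $\lambda(\sigma)=\operatorname{ord}_{\cX_0}\hat\sigma$. The subspaces $\cF^\lambda=\{\sigma:\lambda(\sigma)\ge\lambda\}$ form a filtration, and $\cS=\bigoplus_{\lambda\in\mathbb Z}\tau^{-\lambda}\cF^\lambda S$.

Choose the orthonormal bases $\sigma_i$ for $\phi$ adapted to $\cF$, and put $\lambda_i=\lambda(\sigma_i)$. The weights of $\eta$ on the sections over $\cX_0$ are the $-\lambda_i$. By \cite[Lemma~5.7]{SZ}, as stated in \cite[Section~2.1]{CE},
\begin{equation}\label{fut}
 \Fut_\xi(\eta)=-\lim_{k\to\infty}k^{-n-1}\sum_ie^{-w_i/k}\lambda_i,\qquad
 \sum_ie^{-w_i/2k}=O(k^n).
\end{equation}
The second formula expresses the finiteness of the weighted volume of $\xi/2$. We must prove that $\Fut_\xi(\eta)\ge0$, with equality only if $\cX$ is equivariantly a product.

Choose finitely many homogeneous generators of $\cS$. Those with $(k,w)=(0,0)$ are multiples of powers of $\tau$. The others satisfy $w+(n+1)k>0$, because $\min f\ge-n$. The section $\tau^{-\lambda(\sigma)}\hat\sigma$ is nonzero modulo $\tau$, so it has the same degrees as some monomial in the latter generators. Hence there is $a>0$ such that, with $b=(n+1)a$,
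\begin{equation}\label{linear}
 |\lambda(\sigma)|\le aw+bk\qquad(0\ne\sigma\in S_{k,w}).
\end{equation}

\subsection{The ray and K-polystability}
For $t\ge0$, put
\[
 \Phi_t=\sup\Bigl\{\tfrac1k\bigl(\log|\sigma|^2+t\lambda(\sigma)\bigr):k>0,\ w\in\mathbb R,\ 0\ne\sigma\in B_{k,w}(\phi)\Bigr\}.
\]
By Lemma~\ref{bergman}(3) and \eqref{linear},
\[
 \gamma_{-at}^*\phi-bt\le\Phi_t\le\gamma_{at}^*\phi+bt .
\]
So $\Phi_0=\phi$ and $\Phi_t\in\cP$. Taking the maximum of each term with the lower bound exhibits $\Phi$ as a supremum of subgeodesics.

\begin{lemma}\label{ray}
For all $t\ge0$ we have $-c_0t\Fut_\xi(\eta)\le E(\Phi_t,\phi)$ and $L(\Phi_t)\le0$. Moreover, for $0\ne\sigma\in S_{k,w}$ with $k>0$ and for $\lambda\in\mathbb R$,
\begin{equation}\label{recover}
 \lambda(\sigma)\ge\lambda\iff\sup_{t\ge0}\ \operatorname*{ess\,sup}_X\ e^{\lambda t}|\sigma|^2e^{-k\Phi_t}<\infty .
\end{equation}
\end{lemma}

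\begin{proof}
Fix $\Lambda$ and consider $w\le\Lambda k$. The body $B_{k,w}(\phi)$ lies in the $L^2$ unit ball. By Lemma~\ref{bergman}(1), $B_{k,w}(\Phi_t)$ contains the vectors $(Ck^n)^{-1/2}e^{t\lambda_i/2}\sigma_i$ with $w_i=w$. By convexity it contains the ellipsoid with these semiaxes, shrunk by the factor $(\dim S_{k,w})^{1/2}$. So
\[
 \log\frac{\vol B_{k,w}(\Phi_t)}{\vol B_{k,w}(\phi)}\ge\sum_{i:\,w_i=w}\bigl(t\lambda_i-O(\log k)\bigr).
\]
For $x\ge-n$ we have $(e^{-x}-e_\Lambda(x))(ax+b)\le Ce^{-\Lambda/3}e^{-x/2}$. Together with \eqref{fut} and \eqref{linear}, this gives the bound for $E$.

Near a smooth point of $\cX_0$, choose coordinates $(y,\tau)$ on a closed polydisc $U\times\{|\tau|\le\delta\}$, and trivialize $K_{\cX/\C}$ by $dy$. Regard $\Phi_t$ as a metric on the fibers with $|\tau|^2=e^{-t}$. On the polydisc it is then the supremum of the functions $\frac1k\log|\tau^{-\lambda(\sigma)}\hat\sigma|^2$, where each $\tau^{-\lambda(\sigma)}\hat\sigma$ is holomorphic. It is bounded above on the compact set $U\times\{|\tau|=\delta\}$. By the maximum principle in $\tau$,
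\begin{equation}\label{upper}
 \Phi_t\le C\quad\text{on }U\times\{\tau\},\qquad0<|\tau|^2=e^{-t}\le\delta^2 .
\end{equation}
Integrating $e^{-\Phi_t}$ over this slice shows that $L(\Phi_t)$ is bounded above as $t\to\infty$. It is convex by Lemma~\ref{prekopa} and vanishes at $0$. Hence $L(\Phi_t)\le0$.

The forward implication in \eqref{recover} holds by the definition of $\Phi_t$. Conversely, the right side and \eqref{upper} give $|\hat\sigma|\le C|\tau|^\lambda$ on the polydisc, so $\lambda(\sigma)\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Lemma~\ref{ray} and Theorem~\ref{ding} give
\[
 -c_0t\Fut_\xi(\eta)\le E(\Phi_t,\phi)\le L(\Phi_t)\le0 .
\]
So $\Fut_\xi(\eta)\ge0$. Suppose that equality holds. Then $L(\Phi_t)=0$, and by Theorem~\ref{ding} every $\Phi_t$ agrees almost everywhere with an element of $\cM$.

\emph{Step 1: the ray is generated by a vector field.} Fix $t_1>0$. By \eqref{orbit}, there is $\theta\in\cE$ whose flow $g_t=g_t^\theta$ satisfies $\Phi_{t_1}=g_{t_1}^*\phi$ almost everywhere. Put
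\[
 M(t)=\int(g_{-t}^*\Phi_t-\phi)\,d\mu .
\]
Extend $g_t$ holomorphically to complex times; the imaginary times act through $K$. Let $\Psi$ be a subgeodesic with $\gamma_{-at}^*\phi-bt\le\Psi_t\le\Phi_t$. The integral of $g_{-(t+\ii t')}^*\Psi_t-\phi$ against $\mu$ is subharmonic in $t+\ii t'$ and independent of $t'$, so it is convex in $t$. By monotone convergence, $M$ is convex.

Since $L(\Phi_t)=0$, Jensen's inequality gives $M(t)\ge0$, with equality only if $\Phi_t=g_t^*\phi$ almost everywhere. As $M(0)=M(t_1)=0$, equality holds on $[0,t_1]$. In particular $\theta=\frac d{dt}|_{t=0}\,g_t^*\phi$ does not depend on $t_1$. So $\Phi_t=g_t^*\phi$ almost everywhere for all $t\ge0$. The function $\theta$ is $T$-invariant, because $\Phi$ is.

\emph{Step 2: the test configuration is a product.} The field $J\nabla\theta\in\fk$ splits $S$ into weight spaces $S^{(\lambda)}$, $\lambda\in\mathbb R$, on which $g_t^*=e^{\lambda t/2}$. We have
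\[
 \operatorname*{ess\,sup}_X|\sigma|^2e^{-k\Phi_t}=\sup_X|g_{-t}^*\sigma|^2e^{-k\phi}.
\]
So \eqref{recover} says that, for $k>0$, the integer $\lambda(\sigma)$ is the lowest $J\nabla\theta$-weight occurring in $\sigma$. Both quantities are additive under products, so this also holds for $k=0$.

Thus all the weights are integers, and $\cF^\lambda S=\bigoplus_{\lambda'\ge\lambda}S^{(\lambda')}$. The map sending $\sigma\in S^{(\lambda)}$ to $\tau^{-\lambda}\hat\sigma$ therefore extends to a $T$-equivariant ring isomorphism $S[\tau]\to\cS$. Taking $\Proj$ gives $\cX\cong X\times\C$. Under this isomorphism $\eta=\eta_0+\tau\partial_\tau$, where $\eta_0$ is the holomorphic field on $X$ with weight $-\lambda$ on $S^{(\lambda)}$. It commutes with $T$, so the test configuration is a product.
\end{proof}

\end{document}
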